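\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}

\newcommand{\sw}{s_{\rm w}}
\newcommand{\cw}{c_{\rm w}}
\newcommand{\mw}{\overline{M}_{\rm W}}
\newcommand{\mz}{\overline{M}_{\rm Z}}
\newcommand{\as}{\alpha_{\rm s}}
\newcommand{\aq}{a_{\rm s}}
\newcommand{\seff}{\sin^2\theta_{\rm eff}}
\newcommand{\gb}{\overline{\Gamma}}
\newcommand{\msbar}{$\overline{\mbox{MS}}$}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\begin{center}
{\Large\bf Mixed EW--QCD leading fermionic corrections to electroweak precision observables at four loops and to all orders in \boldmath$\alpha$}\\[1.5em]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The precision planned for future $e^+e^-$ colliders calls for Standard Model predictions beyond three loops. This article treats the leading fermionic corrections to the $W$-boson mass, the effective weak mixing angle and the $Z$-boson widths in the complex pole scheme. Their sum to all orders in $\alpha$ and $\as$ is reduced to a quadratic equation and two pole conditions, whose only inputs are QCD current correlators. The known three-loop results are reproduced. New results are given at $\OO(\alpha^2\as^2)$, $\OO(\alpha^3\as)$, $\OO(\alpha^4)$ and $\OO(\alpha^2\as^3)$, and the series in $\alpha$ is summed. With an on-shell top mass, the new terms shift the predictions obtained from the Fermi constant by $-0.35$~MeV for $M_{\rm W}$, $+3.3\times10^{-6}$ for $\seff$ and $+61$~keV for $\Gamma_{\rm Z}$. Each shift exceeds the projected FCC-ee error. At second order in $\alpha$, the difference between the on-shell and \msbar\ top-mass schemes shrinks by a factor of more than 15.
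\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Some of the sharpest tests of the Standard Model (SM) come from three kinds of electroweak precision observables (EWPOs): (a) the $W$ mass, predicted from the Fermi constant $G_\mu$ through the quantity $\Delta r$, (b) the effective weak mixing angle $\seff$, and (c) the partial widths $\Gamma_f$ of the $Z$ boson. Their two-loop corrections are complete \cite{twoloop}, and the leading terms for large top mass are known at several higher orders \cite{rho,mt6}. The corrections of first order in $\alpha$ to $\Delta r$ and $\seff$ are available beyond that limit at $\OO(\alpha\as^2)$ \cite{CKS,PRV} and, since recently, at $\OO(\alpha\as^3)$ \cite{MM}. For $\Delta r$, the $\OO(\alpha^2\as)$ term with one closed fermion loop has also been obtained \cite{DFGU}.

The FCC-ee aims at statistical and systematic errors of $0.18$ and $0.16$~MeV for $M_{\rm W}$, of $1.2\times10^{-6}$ each for $\seff$, and at an error of about 12~keV for $\Gamma_{\rm Z}$ \cite{FCC}. At this level four-loop terms of higher order in $\alpha$ become relevant. Among them, the ``leading fermionic'' terms carry the highest powers of the number of flavors and of the shift $\Delta\alpha$ in the fine structure constant.

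Chen and Freitas computed the leading fermionic terms at $\OO(\alpha^3)$ \cite{CF1} and $\OO(\alpha^2\as)$ \cite{CF2}, constructing the counterterms order by order. In Ref.~\cite{CF2} the predictions for $M_{\rm W}$ with on-shell and \msbar\ top mass differ by almost $0.5$~MeV, which points to a sizable $\OO(\alpha^2\as^2)$ term. To our knowledge, no mixed EW--QCD term of this class beyond first order in $\alpha$ has been computed past three loops.

In this article the whole class is summed. We find that, apart from finite-width terms fixed by the behavior of the correlators near the poles, $\Delta r$ and $\seff$ are algebraic functions of their own first-order values and of $\Delta\alpha$. The results of Refs.~\cite{CKS,MM} then determine the $\OO(\alpha^n\as^2)$ and $\OO(\alpha^n\as^3)$ terms for every $n$, without any new loop integral.

The method builds on older ideas. Absorbing self-energies into running couplings is due to Kennedy and Lynn \cite{KL}, and Ref.~\cite{PT} applied this to correlators of a strongly interacting sector. The terms in $\Delta\alpha$ and $\Delta\rho$ were resummed in Ref.~\cite{CHJ}. One-loop fermionic self-energies are summed with complex poles in the fermion-loop scheme \cite{FLS}. The pure fermion-loop terms without gluons were given through four loops in Ref.~\cite{Weiglein}, with masses defined by real poles. What is added here is the explicit solution with QCD corrections in the scheme of Refs.~\cite{CF1,CF2}, and the resulting four- and five-loop terms.

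Section~\ref{renorm} defines the class of diagrams and solves the renormalization conditions. The observables are derived in section~\ref{obs}, and the QCD input is collected in section~\ref{calc}. Sections~\ref{res1} and \ref{res2} contain the numbers for the on-shell and \msbar\ top mass, and section~\ref{conc} concludes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Renormalization}
\label{renorm}

We use the scheme of Refs.~\cite{CF1,CF2}. The charge $e^2=4\pi\alpha$ is fixed in the Thomson limit, and the gauge boson propagators have poles at
\begin{equation}
\mu_V^2=\overline{M}_V^2(1-i\gamma_V),\qquad \gamma_V=\gb_V/\overline{M}_V,\qquad V={\rm W,Z}.
\end{equation}
We write $\cw^2=1-\sw^2=\mw^2/\mz^2$. Quark mixing is ignored. Fermions other than the top quark are massless, except inside $\Delta\alpha$, which is counted as $\OO(\alpha\as^0)$.

A diagram is called \emph{leading fermionic} if none of its electroweak boson lines is part of a loop. Such a diagram is a chain of electroweak propagators and two-point correlators of fermion currents, with arbitrary QCD corrections inside each correlator. Through $\OO(\as)$ these are the diagrams with the maximal number of closed fermion loops. The class is gauge invariant and renormalizable by itself. To see this, take $N$ copies of the fermion sector, each with its own color group: the class is the leading term for $N\to\infty$ at fixed $N\alpha$.

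Gluons attached to external quarks are not included, since they belong to the radiator functions and to flavor-specific vertex corrections. Higgs tadpoles only shift the bare vacuum expectation value $v_0$, which is eliminated below. Longitudinal propagators decouple from massless external fermions.

\medskip
We absorb the bare couplings $g_0,g_0'$ into the gauge fields. The neutral interaction is then $(W^3-\mathcal{B})J_3+\mathcal{B}J_Q$, where $\mathcal B$ is the hypercharge field and $J_a$, $J_Q$ are the weak isospin and electromagnetic currents. Let $\Pi_{ij}(s)$ be the transverse correlator of $J_i$ and $J_j$, with $\im\Pi_{ii}\geq0$. Once expressed through the renormalized $\as$ and top mass, it contains no electroweak parameter. In the basis $W^1$, $W^3-\mathcal B$, $\mathcal B$, the sum of all chains has the inverse propagator
\begin{equation}
\begin{aligned}
K_{11}&=\frac{s}{g_0^2}-\frac{v_0^2}{4}+\Pi_{11}, &\qquad
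K_{33}&=\frac{s}{g_0^2}-\frac{v_0^2}{4}+\Pi_{33},\\
K_{3Q}&=\frac{s}{g_0^2}+\Pi_{3Q}, &
K_{QQ}&=\frac{s}{g_0^2}+\frac{s}{g_0'^2}+\Pi_{QQ}.
\end{aligned}
\end{equation}
Current conservation gives $\Pi_{3Q}(0)=\Pi_{QQ}(0)=0$. We define functions $A,B,F,G$ of $s$ by
\begin{equation}
e^2K_{QQ}=sA,\quad e^2K_{3Q}=sB,\quad e^2K_{11}=sF-U,\quad e^2K_{33}=sG-U+\mz^2d_0,
\end{equation}
where $U=e^2[v_0^2/4-\Pi_{11}(0)]$ and $d_0=e^2[\Pi_{33}(0)-\Pi_{11}(0)]/\mz^2$. The Thomson condition is $A(0)=1$. Further, let
\begin{equation}
\begin{gathered}
\eta=1-\re A(\mz^2),\\
d_{\rm W}=\re F(\mw^2)-\re B(\mz^2),\qquad
d_{\rm Z}=\re G(\mz^2)-\re B(\mz^2).
\end{gathered}
\end{equation}
The bare parameters cancel in $\eta,d_0,d_{\rm W},d_{\rm Z}$, and in the imaginary parts and derivatives of $A,B,F,G$. All these quantities are therefore \emph{exactly linear in $\alpha$}. They are also finite, because by gauge invariance the divergences of $\Pi_{ij}$ have the form of the bare terms. The two bare parameters still to be fixed can be traded for the real numbers $U$ and
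\begin{equation}
\sigma=\re B(\mz^2)/(1-\eta).
\end{equation}
From now on, $F$ without argument is taken at $s=\mw^2$ and all other functions at $s=\mz^2$. A subscript $I$ denotes an imaginary part, and a dot denotes $s\,d/ds$.

With $\gamma$--$Z$ mixing, the inverse $Z$ propagator is
\begin{equation}
e^2\bigl(K_{33}-K_{3Q}^2/K_{QQ}\bigr)=sH(s)-U+\mz^2d_0,\qquad H=G-B^2/A .
\end{equation}
At $s=\mz^2$ one has $B=\sigma A+im$ with $m=B_I-\sigma A_I$. Hence $B^2/A=\sigma^2A+2i\sigma m-m^2/A$, and
\begin{equation}
\re H=(1-\eta)\,\sigma(1-\sigma)+d_{\rm Z}+\frac{(1-\eta)m^2}{|A|^2},\qquad
\re F=(1-\eta)\sigma+d_{\rm W}. \label{reH}
\end{equation}
The pole conditions read
\begin{equation}
\mu_{\rm W}^2F(\mu_{\rm W}^2)=U,\qquad \mu_{\rm Z}^2H(\mu_{\rm Z}^2)=U-\mz^2d_0, \label{pole}
\end{equation}
with the functions continued through the real axis from above. The right-hand sides are real, so the imaginary parts of \eqref{pole} fix $\gamma_{\rm W}$ and $\gamma_{\rm Z}$ as functions of $\sigma$. For the real parts we define the finite-width terms
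\begin{equation}
\delta_{\rm W}=\re\Bigl[\frac{\mu_{\rm W}^2}{\mw^2}F(\mu_{\rm W}^2)-F\Bigr],\qquad
\delta_{\rm Z}=\re\Bigl[\frac{\mu_{\rm Z}^2}{\mz^2}H(\mu_{\rm Z}^2)-H\Bigr]+\frac{(1-\eta)m^2}{|A|^2}. \label{deltas}
\end{equation}
By \eqref{reH}, the real parts of \eqref{pole} become
\begin{align}
U/\mw^2&=(1-\eta)\sigma+d_{\rm W}+\delta_{\rm W}, \label{UW}\\
U/\mz^2&=(1-\eta)\sigma(1-\sigma)+d_0+d_{\rm Z}+\delta_{\rm Z}. \label{UZ}
\end{align}
Now put $\sigma=\sw^2(1+y)$ and
\begin{equation}
\kappa_1=\frac{d_0+d_{\rm Z}-\cw^2d_{\rm W}}{\sw^4},\quad
r_1=\eta-\kappa_1-\frac{d_{\rm W}}{\sw^2},\quad
\varepsilon=\frac{\delta_{\rm Z}-\cw^2\delta_{\rm W}}{\sw^4},\quad
\omega=\frac{\delta_{\rm W}}{\sw^2}. \label{defs}
\end{equation}
Subtracting $\cw^2$ times \eqref{UW} from \eqref{UZ} eliminates $U$ and leaves
\begin{equation}
\boxed{(1-\eta)\,y\,(1+y)=\kappa_1+\varepsilon .} \label{master}
\end{equation}

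Eq.~\eqref{master} and the imaginary parts of \eqref{pole} are three exact real equations for $y,\gamma_{\rm W},\gamma_{\rm Z}$. At $\alpha=0$ they reduce to $y(1+y)=\sigma\gamma_{\rm W}=\sigma(1-\sigma)\gamma_{\rm Z}=0$, with a non-singular Jacobian at the origin. For correlators of any given order in $\as$, the implicit function theorem thus gives a unique solution that is analytic near $\alpha=0$ and vanishes there. A counterterm calculation solves the same conditions order by order, so it produces the Taylor coefficients of this solution.

\medskip
To evaluate \eqref{deltas}, let $\Phi=F$ or $H$ and expand $s\Phi(s)$ about $\overline M^2$:
\begin{equation}
\frac{\mu^2}{\overline M^2}\Phi(\mu^2)=\Phi-i\gamma(\Phi+\dot\Phi)-\frac{\gamma^2}{2}(\dot\Phi+\ddot\Phi)-\frac{i\gamma^3}{6}(\dot\Phi-\dddot\Phi)+\dots
\end{equation}
The vanishing of the imaginary part and the value of the real part give
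\begin{align}
\Phi_I/\gamma&=\re(\Phi+\dot\Phi)+\frac{\gamma}{2}(\dot\Phi_I+\ddot\Phi_I)+\frac{\gamma^2}{6}\re(\dot\Phi-\dddot\Phi)+\dots, \label{gam}\\
\re\Bigl[\frac{\mu^2}{\overline M^2}\Phi(\mu^2)-\Phi\Bigr]&=\gamma(\Phi_I+\dot\Phi_I)-\frac{\gamma^2}{2}\re(\dot\Phi+\ddot\Phi)+\dots \label{del}
\end{align}
Here $\gamma$ and all dotted quantities are $\OO(\alpha)$. The imaginary parts of dotted quantities start at $\OO(\alpha\as^2)$ and $\OO(\alpha^2)$. The terms omitted in \eqref{gam} and \eqref{del} are therefore $\OO(\alpha^4\as^2,\alpha^5)$. In particular $\varepsilon$ and $\omega$ are $\OO(\alpha^2)$, and each iteration of \eqref{master} gains two powers of $\alpha$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computation of observables}
\label{obs}

Muon decay probes $K_{11}(0)=-U/e^2$, so that
\begin{equation}
G_\mu=\frac{\pi\alpha}{\sqrt2\,U}\equiv\frac{\pi\alpha}{\sqrt2\,\sw^2\mw^2}(1+\Delta r).
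\end{equation}
We insert \eqref{UW} and use \eqref{master} in the form $(1-\eta)y=\kappa_1+\varepsilon-(1-\eta)y^2$. The result is
\begin{equation}
\boxed{\frac{1}{1+\Delta r}=1-r_1-(1-\eta)\,y^2+\varepsilon+\omega .} \label{dr}
\end{equation}
If only $\eta$ and $d_0$ are kept, this reduces to the resummation formula of Ref.~\cite{CHJ}.

Inverting the neutral $2\times2$ matrix shows that the $Z$ propagator couples to the current $J_3-xJ_Q$, where $x=B/A$. The ratio of the vector and axial couplings of a fermion is thus $1-4|Q_f|x$, up to a conventional sign. At $s=\mz^2$ one has $x=\sigma+im/A$, so
\begin{equation}
\boxed{\seff=\re x=\sw^2(1+y)+\frac{mA_I}{|A|^2}.} \label{seff}
\end{equation}

For the widths, note that $B=xA$ implies $H=G-2(\re x)B+|x|^2A$. The coefficients are real, so $H_I$ is the spectral function of $J_3-xJ_Q$:
\begin{equation}
H_I=\frac{\alpha}{3}\sum_f N_c^f\Bigl[\mathcal R_{\rm V}^f\,\bigl|\tfrac12I_3^f-Q_fx\bigr|^2+\mathcal R_{\rm A}^f\bigl(\tfrac12I_3^f\bigr)^2\Bigr].
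\end{equation}
The radiator functions $\mathcal R^f_{\rm V,A}$ contain the final-state QCD corrections, singlet terms included. The partial widths of Refs.~\cite{CF1,CF2} are the shares of $\gb_{\rm Z}=\mz\gamma_{\rm Z}$ that correspond to the terms of this sum. Therefore
\begin{equation}
\boxed{\gb_f=\frac{N_c^f\alpha\mz}{3\sw^2\cw^2}\,C\,\Bigl[\mathcal R_{\rm V}^f\,\bigl|\tfrac12I_3^f-Q_fx\bigr|^2+\mathcal R_{\rm A}^f\bigl(\tfrac12I_3^f\bigr)^2\Bigr],\qquad C=\frac{\sw^2\cw^2}{\mathcal N},} \label{gf}
\end{equation}
where $\mathcal N=H_I/\gamma_{\rm Z}$ is given by \eqref{gam}. The derivatives of $H$ follow from
\begin{equation}
\dot H=\dot G-2x\dot B+x^2\dot A,\qquad \dot x=(\dot B-x\dot A)/A .
\end{equation}
As in Ref.~\cite{CF2}, we quote widths with the explicit factors $\mathcal R^f_{\rm V,A}$ in \eqref{gf} set to one, while $C$ and $x$ keep their QCD corrections.

\medskip
Eqs.~\eqref{master}, \eqref{dr}, \eqref{seff} and \eqref{gf} hold to all orders in both couplings. To expand them, let a subscript $n$ denote the term of order $\alpha^n$, still exact in $\as$. At first order $\Delta r_1=r_1$ and $y_1=\kappa_1$. So $r_1$ and $\kappa_1$ are the familiar QCD-corrected fermion-loop contributions to $\Delta r$ and $\re\Delta\kappa$. For $n\geq2$, eq.~\eqref{master} gives
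\begin{equation}
y_n=\eta^{n-1}\kappa_1+\sum_{j=2}^{n}\eta^{n-j}\varepsilon_j-\sum_{j=1}^{n-1}y_jy_{n-j}. \label{rec}
\end{equation}
Define the functions $b=B-\sw^2A$ and $h=G-2\sw^2B+\sw^4A$. From \eqref{gam} and \eqref{del},
\begin{equation}
\omega_2=\frac{F_I(F_I+\dot F_I)}{\sw^4},\qquad
\varepsilon_2=\frac{b_I^2}{\sw^4}+\frac{h_I(h_I+\dot h_I)}{\sw^6\cw^2}-\frac{\cw^2}{\sw^2}\,\omega_2 . \label{e2}
\end{equation}
The terms of order $\alpha^2\as^k$ are then, for every $k$,
\begin{align}
\Delta r_2&=r_1^2+\kappa_1^2-\varepsilon_2-\omega_2, \label{r2}\\
(\seff)_2&=\sw^2\bigl[\kappa_1(\eta-\kappa_1)+\varepsilon_2\bigr]+b_IA_I. \label{s2}
\end{align}
For the widths one also needs $\im x_1=b_I$ and, with $\sigma_n=\sw^2y_n$,
\begin{align}
\mathcal N_1&=-\sw^2\cw^2\eta+(1-2\sw^2)\sigma_1+d_{\rm Z}+\re\dot h,\\
\mathcal N_2&=(1-2\sw^2)(\sigma_2-\eta\sigma_1)-\sigma_1^2-2\sigma_1\re\dot b+b_I(b_I+2\dot b_I)+\frac{h_I(\dot h_I+\ddot h_I)}{2\sw^2\cw^2}. \label{N2}
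\end{align}
Higher orders follow in the same way. For example,
\begin{equation}
\Delta r_3=r_1^3+\kappa_1^2(2r_1+\eta-2\kappa_1)+2\kappa_1\varepsilon_2-2r_1(\varepsilon_2+\omega_2)-\varepsilon_3-\omega_3 .
\end{equation}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Technical aspects of the calculation}
\label{calc}

We take the benchmark point of Ref.~\cite{CF2}, so that the new terms can be added to the ones given there:
\begin{equation}
\begin{gathered}
\mz=91.1535~{\rm GeV},\qquad \mw=80.331~{\rm GeV},\qquad M_t=173.0~{\rm GeV},\\
\alpha^{-1}=137.035999084,\qquad \Delta\alpha=0.05900,\qquad \as=0.1179 .
\end{gathered}
\end{equation}
The expansion parameter is $\aq=\as^{(5)}(M_{\rm Z})/\pi$. We abbreviate $\hat\alpha=3\alpha/(4\pi)$, $\tau=\mz^2/M_t^2$, $l=\ln\tau$ and $\lambda=\ln(s/\mz^2)$.

Through $\OO(\as)$ the correlators are known exactly \cite{qcd2}. Up to one constant in $A$ and one constant common to $B,F,G$,
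\begin{equation}
\begin{aligned}
A/\hat\alpha&=\tfrac49p_v+\tfrac{11}{9}p_q+p_\ell, &\qquad
G/\hat\alpha&=\tfrac1{16}(p_v+p_a)+\tfrac58p_q+\tfrac14p_\ell,\\
B/\hat\alpha&=\tfrac16p_v+\tfrac7{12}p_q+\tfrac14p_\ell, &
F/\hat\alpha&=\tfrac14p_w+\tfrac12p_q+\tfrac14p_\ell .
\end{aligned}
\end{equation}
With $L=\lambda-i\pi$ and $u=4z=s/M_t^2$, the lepton, light-quark, top vector, top axial and top--bottom functions are
\begin{equation}
\begin{aligned}
p_\ell&=\tfrac{20}9-\tfrac43L,\qquad p_q=p_\ell+\tfrac43\aq\bigl(\tfrac{55}{12}-4\zeta_3-L\bigr),\\
p_v&=\tfrac43l+\tfrac{16}{15}z+\tfrac{16}{35}z^2+\tfrac{256}{945}z^3+\dots
+\tfrac43\aq\bigl(l+\tfrac{15}4+\tfrac{328}{81}z+\tfrac{1796}{675}z^2+\dots\bigr),\\
p_a&=\tfrac43(l-1)+\tfrac8{15}z+\tfrac{16}{105}z^2+\tfrac{64}{945}z^3+\dots
+\tfrac43\aq\bigl(l+\tfrac{67}{36}+\tfrac{689}{405}z+0.716z^2+\dots\bigr),\\
p_w&=\tfrac43\bigl(l+\tfrac13\bigr)+\sum_{n\geq1}\frac{4u^n}{n(n+1)(n+3)}\\
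&\quad+\tfrac43\aq\bigl(l+\tfrac{115}{36}-\tfrac49\zeta_2+1.3433u+0.4971u^2+0.2466u^3+0.142u^4+\dots\bigr).
\end{aligned} \label{pfun}
\end{equation}

Beyond $\OO(\as)$ we use three sets of published results.

\medskip\noindent
(i) \emph{The top--bottom doublet.} Its contributions to $r_1-\eta$ and $\kappa_1$ are the quantities $\Delta\bar r$ and $\re\Delta\kappa$ of Refs.~\cite{CKS,MM}, with $G_\mu$ replaced by $\pi\alpha/(\sqrt2\sw^2\mw^2)$. The constant $d_0$ is proportional to $\Delta\rho$ \cite{rho}. For the on-shell mass and $a_t=\as^{(6)}(M_t)/\pi$, these results amount to
\begin{equation}
\begin{aligned}
d_0&=\frac{\hat\alpha}{4\tau}\bigl(1-2.8599a_t-14.594a_t^2-93.15a_t^3\bigr),\\
\sw^4\kappa_1^{tb}&=\frac{\hat\alpha}{4\tau}\bigl(1.25608-3.1575a_t-19.00a_t^2-133.2a_t^3\bigr),\\
d_{\rm W}^{tb}&=\hat\alpha\bigl(-0.20053-0.0899a_t+2.67a_t^2+28.5a_t^3\bigr).
\end{aligned} \label{tb}
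\end{equation}
The $a_t^2$ and $a_t^3$ coefficients contain the first three terms of the expansion of $\Delta\bar r$ and $\Delta\kappa$ in $\tau$. For $\kappa_1^{tb}$ they also contain the higher terms, $-0.06$ and $-0.6$, read off from Table~3 of Ref.~\cite{MM}. Running and decoupling give $a_t=\aq-2.4562\aq^2+3.228\aq^3$.

\medskip\noindent
(ii) \emph{The spectral functions.} Up to terms of order $\as^2\tau$, and omitting the vector singlet, they are
\begin{equation}
\frac{A_I}{\alpha}=1+\frac{11R}{9},\quad
\frac{B_I}{\alpha}=\frac14+\frac{7R}{12},\quad
\frac{G_I}{\alpha}=\frac14+\frac{5R}{8}+\frac{S}{16},\quad
\frac{F_I}{\alpha}=\frac14+\frac R2 .
\end{equation}
With $\lambda_t=\lambda+l$, the non-singlet and axial singlet ratios are \cite{BCKR}
\begin{equation}
\begin{aligned}
R&=1+\aq+(1.4092-1.9167\lambda)\aq^2+(-12.767-7.819\lambda+3.674\lambda^2)\aq^3,\\
S&=\bigl(\lambda_t-\tfrac{37}{12}\bigr)\aq^2+\bigl(-15.988+\tfrac{67}{18}\lambda_t+\tfrac{23}{12}\lambda_t^2\bigr)\aq^3 .
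\end{aligned}
\end{equation}
To this accuracy the $\aq^2$ and $\aq^3$ terms of each function $\Phi=A,B,F,G$ are real polynomials in $L$ of degree at most three. Checking the monomials one by one shows that such a polynomial obeys
\begin{equation}
\re\dot\Phi=-\frac1\pi\Bigl(\Phi_I-\frac{\pi^2}{3}\ddot\Phi_I\Bigr). \label{adler}
\end{equation}
This supplies the real parts of the derivatives. The massless doublets contribute equally to $B$, $F$ and $G$, so they drop out of $d_0$ and $d_{\rm Z}$. Integrating \eqref{adler} from $\lambda=0$ to $\ln\cw^2$ gives their contribution to $d_{\rm W}$,
\begin{equation}
d_{\rm W}^{\rm light}=\hat\alpha\bigl(0.25278+0.16852\aq+0.278\aq^2-6.05\aq^3\bigr).
\end{equation}

\medskip\noindent
(iii) \emph{The photon vacuum polarization.} One has $\eta=\Delta\alpha-3.9\times10^{-6}+\Delta\alpha_{\rm top}$. The small constant arises because $\Delta\alpha$ refers to the experimental mass $91.1876$~GeV rather than to $\mz$. The top term is $-\frac49\hat\alpha[p_v(\mz^2)-p_v(0)]$, and its second-order part is \cite{KS}
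\begin{equation}
-\frac{4\alpha\tau}{45\pi}\bigl[28.220+9.702\,l+\tau(6.924+1.594\,l)\bigr]\aq^2 .
\end{equation}

The resulting coefficients are listed in Tab.~\ref{tab:in}. The following small terms are left out: the $\OO(\as^2\tau)$ terms in (ii), the higher powers of $\tau$ in $d_{\rm W}^{tb}$, the $\OO(\as^3)$ part of $\Delta\alpha_{\rm top}$, and the $\OO(\as^3)$ vector-singlet terms not contained in \eqref{tb}. We estimate their effect on the new results at about $10^{-7}$ in $\Delta r$, less in $\seff$, and below $0.5$~keV in the total width. They do not enter at $\OO(\alpha^3\as)$ or $\OO(\alpha^4)$. All numbers below were obtained by evaluating the formulae above by hand. Intermediate values are given in Tab.~\ref{tab:mid} so that each step can be retraced.

\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|rrrr|rrrr|}\hline
&\multicolumn{4}{c|}{on-shell $M_t$}&\multicolumn{4}{c|}{\msbar\ $m_t$}\\
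&$\aq^0$&$\aq^1$&$\aq^2$&$\aq^3$&$\aq^0$&$\aq^1$&$\aq^2$&$\aq^3$\\\hline
$\eta$&58.9370&$-0.306$&$-0.98$&--&58.9295&$-0.162$&0.11&--\\
$\kappa_1$&32.6420&$-103.859$&$-361.1$&$-1411$&28.5304&$-4.944$&$-157.5$&441\\
$r_1$&25.8875&102.939&335.4&1340&29.8738&6.750&144.0&$-442$\\
$d_{\rm Z}$&0.13042&$-0.5885$&$-1.85$&$-10$&0.11792&$-0.3182$&$-0.55$&0.3\\
$\re\dot h$&$-1.41968$&$-0.9626$&$-0.759$&40.9&$-1.41895$&$-0.9769$&$-0.759$&40.9\\
$\re\dot b$&$-0.77349$&$-0.6725$&$-1.016$&26.6&$-0.77227$&$-0.6958$&$-1.016$&26.6\\\hline
\end{tabular}
\caption{\sl Coefficients of $\aq^k$ in the first-order quantities, in units of $10^{-3}$.}
\label{tab:in}
\end{table}

\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|rrrr|rr|r|r|}\hline
&$\alpha^2$&$\alpha^2\as$&$\alpha^2\as^2$&$\alpha^2\as^3$&$\alpha^3$&$\alpha^3\as$&$\alpha^4$&all $\alpha^{n\geq2}$\\\hline
$\varepsilon$&350.23&24.46&$-3.35$&$-1.26$&$-7.76$&4.31&$-0.26$&367.03\\
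$\omega$&600.40&30.04&1.43&$-0.62$&22.27&3.57&1.25&659.02\\
$y$&1208.55&48.83&$-15.31$&$-4.74$&47.36&$-1.60$&2.63&1286.14\\
$C$&2575.02&$-1.27$&28.67&6.53&164.08&3.40&10.16&2788.1\\\hline
\end{tabular}
\caption{\sl Intermediate results for the on-shell top mass, in units of $10^{-6}$.}
\label{tab:mid}
\end{table}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Numerical results in the on-shell scheme}
\label{res1}

We first compare with the diagrammatic calculations of Refs.~\cite{CF1,CF2}. All entries of Tab.~\ref{tab:chk} agree within one unit of the last published digit. The on-shell partial widths agree as well, with one exception. For $\gb_\nu$ at $\OO(\alpha^2)$ we find $0.4114$~MeV, whereas Table~5 of Ref.~\cite{CF2} has $0.4145$~MeV. This appears to be a misprint, since the total width in that table is consistent only with the former value.

\begin{table}[tb]
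\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|ll|rr|rr|rr|}\hline
&&\multicolumn{2}{c|}{$\Delta r$ [$10^{-5}$]}&\multicolumn{2}{c|}{$\Delta\seff$ [$10^{-5}$]}&\multicolumn{2}{c|}{$\Delta\gb_{\rm tot}$ [MeV]}\\
&&here&\cite{CF1,CF2}&here&\cite{CF1,CF2}&here&\cite{CF1,CF2}\\\hline
on-shell&$\alpha^2$&78.50&78.5&30.98&30.98&4.950&4.951\\
&$\alpha^2\as$&$-10.89$&$-10.9$&1.31&1.31&$-0.103$&$-0.103$\\
&$\alpha^3$&2.49&2.50&1.34&1.34&0.330&0.331\\\hline
\msbar&$\alpha^2$&75.58&75.6&31.18&31.18&4.946&4.947\\
&$\alpha^2\as$&$-5.00$&$-5.0$&0.75&0.75&$-0.0093$&$-0.0093$\\\hline
\end{tabular}
\caption{\sl Comparison with the known two- and three-loop terms.}
\label{tab:chk}
\end{table}

As an example of the new orders, the four terms of \eqref{r2} give
\begin{equation}
\Delta r_{(\alpha^2\as^2)}=(3.938-1.801+0.335-0.143)\times10^{-5}=2.33\times10^{-5}.
\end{equation}
This is nearly as large as the three-loop term of order $\alpha^3$. The products of two $\OO(\alpha\as)$ corrections alone contribute $3.01\times10^{-5}$.

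For comparability we convert $\Delta r$ into a mass shift with the linear formula used in Refs.~\cite{CF1,CF2,DFGU},
\begin{equation}
\Delta\mw=\frac{\pi\alpha\mz^2}{2\sqrt2G_\mu\mw(\mz^2-2\mw^2)}\,\Delta r=-15.635~{\rm GeV}\times\Delta r,
\end{equation}
where $G_\mu=1.1663787\times10^{-5}~{\rm GeV}^{-2}$. The symbol $\Delta$ denotes a shift at fixed $\mw$. The symbol $\Delta'$ includes the tree-level effect of $\Delta\mw$, as appropriate when $\mw$ is predicted from $G_\mu$:
\begin{equation}
\Delta'\seff=\Delta\seff-\frac{2\mw}{\mz^2}\Delta\mw,\qquad
\Delta'\gb_{\rm tot}=\Delta\gb_{\rm tot}+0.1951\,\Delta\mw .
\end{equation}

To sum the series in $\alpha$, we insert the correlators through $\OO(\as^3)$ and iterate \eqref{master}, \eqref{gam} and \eqref{del} without expanding further. The first terms omitted in \eqref{gam} and \eqref{del} affect $\varepsilon$ and $\omega$ by less than $10^{-8}$. The solution is
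\begin{equation}
\sigma=0.229938,\qquad \gamma_{\rm W}=0.026157,\qquad \gamma_{\rm Z}=0.027599,\qquad \mathcal N=0.165300 .
\end{equation}
From this solution we subtract all terms of first order in $\alpha$ and the known orders $\alpha^2$, $\alpha^2\as$ and $\alpha^3$. This yields the column ``Sum'' of Tab.~\ref{tab:res}. The column ``Rest'' is the part of the sum not contained in the four listed orders. It comprises all other terms $\alpha^n\as^k$ with $n\geq3$ and $k\leq3$, and those terms with $k\geq4$ that are products of known correlators.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|rrr|r|r|r|}\hline
&$\alpha^2\as^2$&$\alpha^3\as$&$\alpha^4$&$\alpha^2\as^3$&Rest&Sum\\\hline
$\Delta r$ [$10^{-5}$]&2.33&$-0.64$&$-0.03$&0.83&$-0.27$&2.21\\
$\Delta\mw$ [MeV]&$-0.364$&0.101&0.005&$-0.130$&0.042&$-0.346$\\\hline
$\Delta\seff$ [$10^{-5}$]&$-0.33$&0.005&0.07&$-0.11$&0.02&$-0.34$\\
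$\Delta'\seff$ [$10^{-5}$]&0.38&$-0.19$&0.06&0.14&$-0.06$&0.33\\\hline
$\Delta\gb_\nu$ [keV]&4.6&0.5&1.6&1.0&0.2&8.0\\
$\Delta\gb_\ell$ [keV]&1.8&$-0.5$&1.4&0.6&$-0.1$&3.2\\
$\Delta\gb_{\rm d}$ [keV]&13.5&1.3&2.4&3.3&0.4&20.9\\
$\Delta\gb_{\rm u}$ [keV]&10.7&0.3&2.2&2.9&0.1&16.1\\
$\Delta\gb_{\rm tot}$ [keV]&81&5&21&21&2&129\\
$\Delta'\gb_{\rm tot}$ [keV]&10&24&22&$-5$&10&61\\\hline
\end{tabular}
\caption{\sl New leading fermionic corrections, for the on-shell top mass and $\as=\as^{(5)}(M_{\rm Z})$. Entries are rounded separately.}
\label{tab:res}
\end{table}

The shifts are far below present experimental errors. Compared with the FCC-ee projections, with statistical and systematic errors added in quadrature, the sums for $\Delta\mw$, $\Delta'\seff$ and $\Delta'\gb_{\rm tot}$ amount to about 1.4, 2 and 5 standard deviations.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
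\section{Numerical results with the \msbar\ top mass}
\label{res2}

Sections~\ref{renorm} and \ref{obs} do not depend on how the top mass is defined, so only the first-order input changes. As in Ref.~\cite{CF2} we take $m_t(m_t)=163.229$~GeV. Through $\OO(\as)$ it is enough to substitute $M_t=m_t(1+\frac43\aq)$ in \eqref{pfun} and in $d_0$, and to re-expand. At higher orders we use the \msbar\ expressions of Ref.~\cite{MM}, with $\as^{(6)}(m_t)/\pi=\aq-2.2333\aq^2+2.019\aq^3$. The small singlet term $S$ is left in terms of $M_t$. This gives the right half of Tab.~\ref{tab:in}, and eqs.~\eqref{e2}--\eqref{N2} yield
\begin{equation}
\begin{aligned}
\OO(\alpha^2\as^2):&\quad \Delta r=0.15\times10^{-5},&\Delta\seff&=-0.07\times10^{-5},&\Delta\gb_{\rm tot}&=15~{\rm keV},\\
\OO(\alpha^2\as^3):&\quad \Delta r=0.20\times10^{-5},&\Delta\seff&=-0.03\times10^{-5},&\Delta\gb_{\rm tot}&=1~{\rm keV}.
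\end{aligned}
\end{equation}
These terms are much smaller than their on-shell counterparts. In $\Delta r$ they stem mostly from the finite-width terms $\varepsilon_2$ and $\omega_2$.

\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|rr|rr|rr|}\hline
&\multicolumn{2}{c|}{$\Delta r$ [$10^{-5}$]}&\multicolumn{2}{c|}{$\Delta\seff$ [$10^{-5}$]}&\multicolumn{2}{c|}{$\Delta\gb_{\rm tot}$ [MeV]}\\
summed through&on-shell&\msbar&on-shell&\msbar&on-shell&\msbar\\\hline
$\alpha^2$&78.50&75.58&30.98&31.18&4.950&4.946\\
$\alpha^2\as$&67.61&70.58&32.29&31.94&4.847&4.937\\
$\alpha^2\as^2$&69.94&70.73&31.97&31.87&4.928&4.952\\
$\alpha^2\as^3$&70.77&70.93&31.86&31.83&4.949&4.953\\\hline
\end{tabular}
\caption{\sl Partial sums of the QCD series for the leading fermionic term of second order in $\alpha$.}
\label{tab:sch}
\end{table}

The two schemes must approach each other as more orders are included, which provides a test of the new terms. Tab.~\ref{tab:sch} shows that they do. Expressed as a shift of $\mw$, their difference falls from $0.47$~MeV at the accuracy of Ref.~\cite{CF2} to $0.12$~MeV at four loops and $0.03$~MeV at five loops. For $\seff$ it falls from $3.6\times10^{-6}$ to $0.2\times10^{-6}$, and for the total width from 90~keV to less than 5~keV.

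The terms $\varepsilon_2$ and $\omega_2$ are common to both schemes, so this comparison neither tests them nor measures their truncation error. Their last included order contributes $0.03$~MeV in magnitude to $\mw$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusions}
\label{conc}

The leading fermionic corrections to $\Delta r$, the effective weak mixing angle and the $Z$ widths have been summed to all orders in the complex pole scheme. The result, eqs.~\eqref{master}, \eqref{dr}, \eqref{seff} and \eqref{gf}, expresses them through QCD current correlators. It reproduces the three-loop terms of Refs.~\cite{CF1,CF2}. With the correlators known today it gives all remaining four-loop terms of this class, the five-loop $\OO(\alpha^2\as^3)$ term, and the sum over all powers of $\alpha$. Any future improvement of the correlators can be inserted into the same equations.

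With the on-shell top mass, the new terms in Tab.~\ref{tab:res} are larger than the projected FCC-ee errors for all three observables. After they are included, the dependence of the second-order term on the top-mass scheme lies below those errors.

Diagrams with electroweak bosons inside loops are not covered by this method. At $\OO(\alpha^2\as)$ they shift $M_{\rm W}$ by about 3~MeV beyond the large-$m_t$ approximation \cite{DFGU}. The corresponding terms at $\OO(\alpha^3)$, and at $\OO(\alpha^2\as)$ for the $Z$-pole observables, are not fully known and may well exceed the corrections found here. The overall theory uncertainty of the EWPOs will remain dominated by them until they are computed.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
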